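\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\HOM}{\underline{\sf Hom}}
\newcommand{\RHom}{{\sf RHom}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\opp}{{\rm opp}}
\newcommand{\en}{{\rm en}}
\newcommand{\FP}{{\rm FP}_\infty}
\newcommand{\ol}{\otimes^{\rm L}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
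\title{\bf Regularity of Zhang twists beyond the connected case.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a noetherian algebra graded by a polycyclic-by-finite group. Suppose that the
identity component of $A$ has a resolution by finitely generated free bimodules, as happens
when it is finite dimensional. We prove that $A$ has a rigid dualizing complex if and only
if each of its Zhang twists has one, and that the Auslander, Cohen-Macaulay and Gorenstein
properties of this complex are preserved. The twisted Calabi-Yau property is preserved as well,
unless the group has an element of order equal to the characteristic. The hypothesis on the
identity component cannot be omitted: we construct a $\Z$-graded Calabi-Yau principal ideal
domain with twists that have no rigid dualizing complex. As an application we determine the
regularity properties of all quantum affine toric varieties, positive or not.

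\tableofcontents
\end{abstract}

\section*{Introduction.}

Let $\k$ be a field and $A$ a $\k$-algebra graded by a group $G$. A twisting system $\tau$,
in the sense of J. Zhang [Z], replaces the product of $A$ by a new one. The resulting
algebra $B={}^\tau\! A$ has the same graded modules as $A$, but its ungraded modules and
its bimodules may be quite different. Twisted semigroup algebras $\k^\alpha[S]$ arise in
this way, and so do skew group algebras. We ask which regularity properties pass from $A$
to $B$.

For connected graded algebras the question goes back to [Z]. Rigal and Zadunaisky
[RZ; Theorem 2.1.9, Proposition 2.2.7] proved that, for noetherian connected
$\N^{r+1}$-graded algebras, twisting preserves the AS-Cohen-Macaulay, AS-Gorenstein and
AS-regular properties and the existence of a balanced dualizing complex. They applied this
to $\k^\alpha[S]$ for positive affine semigroups $S$. Further results on connected algebras
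are in [RRZ], [D] and [H+]. Gaddis, Lamkin, Nguyen and Wright [GLNW; Theorem 2] extended the
invariance of AS-regularity to locally finite $\N$-graded algebras and twists by
automorphisms. All these results rest on the trivial module or on its semisimple analogue,
and a general graded algebra has no such module.

Without connectedness, the place of the balanced complex is taken by Van den Bergh's
\emph{rigid} dualizing complex [VdB]. Its definition involves the Hochschild cohomology of
$A$, and it is not evident that the category of graded modules says anything about it. Let
$G$ be polycyclic-by-finite, with identity $e$, and let $A$ be noetherian. Our main result,
Theorem \ref{main}, assumes only that the component $A_e$ is of type $\FP$, meaning that it
has a resolution by finitely generated free $A_e$-bimodules. This holds whenever
$A_e\otimes A_e^\opp$ is noetherian; in the connected case $A_e=\k$. The conclusions are
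these.
\begin{enumerate}
\item $A$ has a rigid dualizing complex if and only if $B$ has one, and one complex has the
Auslander property if and only if the other does.
\item $A$ is rigid Cohen-Macaulay, resp. rigid Gorenstein, of dimension $d$ if and only if
$B$ is.
\item If $G$ has no element of order ${\rm char}\,\k$, then $A$ is twisted Calabi-Yau of
dimension $d$ if and only if $B$ is.
\end{enumerate}
For $2$-cocycle twists one may assume instead that $A$ itself is of type $\FP$.

One would like to have no finiteness hypothesis at all. Theorem \ref{counter} shows that
this is impossible. Over every field there is a $\Z$-graded principal ideal domain which is
Calabi-Yau of dimension $2$, and which has twists without a rigid dualizing complex. One of
these twists is even homologically smooth. The condition on torsion in item 3 is also
necessary. We do not know whether there is a counterexample which is finitely generated as
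an algebra, or one which is a $2$-cocycle twist.

Some properties do need no finiteness hypothesis, namely finite injective dimension and the
Auslander-Gorenstein property; see Theorem \ref{onesided}. For abelian $G$ this can be
deduced from known comparisons of graded and ungraded conditions, due to Ekstr\"om [E],
Solotar and Zadunaisky [SZ], and Zhou, Shen and Lu [ZSL]. We extend these comparisons to
polycyclic-by-finite groups and to complexes. The graded and ungraded twisted Calabi-Yau
conditions were compared by Baki [Bak].

Our method starts from Sierra's description [Si] of a twist: $A$ and $B$ have the same
covering algebra $C$, on which $G$ acts in two ways. We show that the dual of a bimodule
resolution of $A$ lifts to a complex of $C$-bimodules whose homotopy type does not depend
on the action. The tool is a Hochschild complex with a support condition borrowed from
Roe's coarse cohomology [Roe]. We then express the rigid dualizing complex in terms of that
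dual. The formula extends Van den Bergh's formula for the balanced complex, and is related
to the commutative reduction formulas of [AILN]. Its proof uses ideas on complexes of
projective modules from [Jor], [IK] and [N].

Section 1 contains definitions and a finiteness result. The invariance theorems are proved
in Section 2, and Section 3 discusses their hypotheses. Section 4 applies them to
$\k^\alpha[S]$ for an arbitrary affine semigroup $S$.

\paragraph{Conventions and notation.} Unadorned tensor products are over $\k$, noetherian
means left and right noetherian, and $A^\en=A\otimes A^\opp$. Complexes with bounded
cohomology are replaced by bounded truncations when convenient. Unless stated otherwise,
$G$ is polycyclic-by-finite. We fix a chain $\{e\}=G_0\lhd G_1\lhd\dots\lhd G_m=G$ with
finite or infinite cyclic quotients; the number $h$ of infinite ones is the Hirsch length.
We call $G$ \emph{$\k$-torsion-free} if it has no element of order ${\rm char}\,\k$. The
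trivial $\k G$-module then has projective dimension at most $h$, by a theorem of Serre
[P; \S 10.3].

\section{Preliminaries on duality and twists.}

\subsection{Regularity conditions.}
Let $A$ be a noetherian algebra. For bounded below complexes of bimodules $X$ and $Y$ put
\[
X\star Y=\RHom_{A^\en}(A,Y\otimes X).
\]
The right hand side is computed with the left action on $Y$ and the right action on $X$.
The two remaining actions make it a complex of bimodules.

\begin{definition} ([Y], [YZ], [VdB]) --
A bounded complex of bimodules $R$ is \emph{dualizing} if, on each side, it has finitely
generated cohomology and finite injective dimension, and the homothety maps from $A$ to
$\RHom_A(R,R)$ and to $\RHom_{A^\opp}(R,R)$ are isomorphisms. It is \emph{rigid} if
moreover $R\star R\cong R$ in $D(A^\en)$.

Put $j(N)=\inf\{i\mid \Ext^i(N,R)\neq0\}$. We say that $R$ is \emph{Auslander} if
$j(N)\ge q$ whenever $M$ is a finitely generated left or right module and $N$ is a submodule
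of $\Ext^q(M,R)$.
\end{definition}

The functors $\RHom_A(-,R)$ and $\RHom_{A^\opp}(-,R)$ are inverse dualities on bounded
complexes with finitely generated cohomology [YZ; Proposition 1.3]. A rigid dualizing
complex is unique up to isomorphism, and a balanced one is rigid [VdB; Proposition 8.2].

\begin{definition} --
The algebra $A$ is \emph{rigid Cohen-Macaulay of dimension $d$} if it has a rigid dualizing
complex $\omega[d]$ with $\omega$ a bimodule. It is \emph{rigid Gorenstein of dimension
$d$} if moreover $\omega$ is invertible. It is \emph{homologically smooth} if it is perfect
over $A^\en$, and \emph{twisted Calabi-Yau of dimension $d$} if in addition
$A\star A\cong U[-d]$ with $U$ an invertible bimodule. If $U\cong A$ we omit ``twisted''.
Finally, $A$ is \emph{Auslander-Gorenstein} if $A$ itself is an Auslander dualizing complex.
\end{definition}

Let $R$ be dualizing. On each side $R$ has a resolution by finitely generated free modules,
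so $\RHom(R,-)$ commutes with tensoring over $\k$ with a bounded below complex. Exchanging
the two $\RHom$'s gives
\begin{equation}\label{swap}
\RHom_A(R,R\star Y)\cong A\star Y,\qquad \RHom_{A^\opp}(R,X\star R)\cong X\star A .
\end{equation}
In particular, if $R$ is rigid then
\begin{equation}\label{rigidconseq}
A\star R\cong A\qquad\mbox{and}\qquad A\star A\cong\RHom_{A^\opp}(R,A).
\end{equation}

\subsection{The covering algebra of a twist.}\label{cover}
Let $A$ be $G$-graded. A \emph{twisting system} is a family $(\tau_g)_{g\in G}$ of graded
linear automorphisms of $A$ with $\tau_e={\rm id}$, $\tau_g(1)=1$ and
\[
\tau_l(\tau_g(a)b)=\tau_{gl}(a)\tau_l(b)\qquad(a\in A,\ b\in A_g,\ g,l\in G).
\]
The twist $B={}^\tau\!A$ is the graded space $A$ with product $a\circ b=\tau_g(a)b$ for
$b\in A_g$. Note that $B_e=A_e$ as algebras. Being a twist is an equivalence relation
[Z; Proposition 2.5]. A normalized $2$-cocycle $\alpha:G\times G\to\k^\times$ gives the
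system $\tau_g(a)=\alpha(d,g)a$ for $a\in A_d$.

For a graded bimodule $X$ put $\widehat X=\bigoplus_{g,l\in G}X_{gl^{-1}}$. Matrix
multiplication makes $C=\widehat A$ an algebra with orthogonal idempotents $1_g$, and makes
$\widehat X$ a $C$-bimodule. Modules over $C$ are assumed unitary, and we write
$Y_{g,l}=1_gY1_l$. Left $C$-modules are the same as graded left $A$-modules, via
$1_gM=M_g$. The same holds on the right, via $N1_g=N_{g^{-1}}$.

The identity defining $\tau$ says that applying $\tau_l$ to each summand $\widehat B_{g,l}$
gives an algebra isomorphism $\widehat B\to\widehat A$ fixing every $1_g$; see [Si]. We
identify both algebras with $C$. By [CQ; Theorem 2.2] a $G$-graded ring is noetherian if and
only if it is graded noetherian. Hence $A$ is noetherian if and only if $B$ is.

\begin{definition} --
Let $X$ be a complex of graded $A$-bimodules and $X'$ a complex of graded $B$-bimodules. We
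write $X\sim X'$ if $\widehat X\cong\widehat{X'}$ in the derived category of $C$-bimodules.
\end{definition}

\subsection{Algebras of type $\FP$.}
A bounded above complex is \emph{pseudo-coherent} if it is quasi-isomorphic to a bounded
above complex of finitely generated free modules. This property is stable under cones, and
it holds if all the terms, or all the cohomology modules, are pseudo-coherent. An algebra
$\Lambda$ is \emph{of type $\FP$} if it is a pseudo-coherent $\Lambda^\en$-module.

\begin{lemma} -- \label{pc}
Let $\Lambda$ be noetherian and of type $\FP$. A bounded above complex of bimodules whose
cohomology modules are finitely generated on the left is pseudo-coherent over $\Lambda^\en$.
\end{lemma}
\begin{proof}
It suffices to treat a bimodule $M$. Let $P$ be a resolution of $\Lambda$ by finitely
generated free bimodules. Then $M\otimes_\Lambda P$ resolves $M$, and its terms are finite
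sums of copies of $M\otimes\Lambda$. This bimodule is pseudo-coherent because the left module
$M$ is.
\end{proof}

\begin{proposition} -- \label{fp}
If $A$ is a noetherian $G$-graded algebra and $A_e$ is of type $\FP$, then so is $A$.
\end{proposition}
\begin{proof}
We begin with two facts about noetherian algebras.

(i) Let $\Lambda\to\Lambda'$ be a morphism with $\Lambda'$ finitely generated on both sides.
If $\Lambda$ is of type $\FP$, so is $\Lambda'$. Indeed, consider the
$\Lambda'^\en$-modules that are pseudo-coherent over $\Lambda^\en$. They include $\Lambda'^\en$,
and they include $\Lambda'$ by Lemma \ref{pc}. Each of them is a quotient of a finitely generated
free $\Lambda'^\en$-module, with kernel in the same class.

(ii) If $\Lambda$ is $\N$-graded and $\Lambda_0$ is of type $\FP$, so is $\Lambda$. Put
$E=\Lambda^\en$, and consider the graded $E$-modules $M$, with grading bounded below, for which
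$E_0\ol_EM$ is pseudo-coherent over $E_0$. By the graded Nakayama lemma each of them is a
quotient of a finitely generated graded free module, and the kernel is in the same class.
The class contains $\Lambda$, by Lemma \ref{pc} applied to
$E_0\ol_E\Lambda\cong\Lambda_0\ol_\Lambda\Lambda_0$.

For a subgroup $H$ of $G$ and a coset $Hg$, write $A_{Hg}=\bigoplus_{x\in Hg}A_x$. A left
$A_H$-submodule $N$ of $A_{Hg}$ equals $AN\cap A_{Hg}$. So $A_{Hg}$ is a noetherian left
$A_H$-module, and similarly on the right. By induction along the chain $(G_i)$ we may
therefore assume that $G$ is finite or that $G=\Z$. The finite case is (i).

Let $G=\Z$, and let $I$ be a graded left ideal of $A_{\ge0}$. Choose finitely many
homogeneous elements of $I$ generating $AI$, of degree at most $n$. They generate $I$ in
degrees $\ge n$, and $I_0,\dots,I_{n-1}$ are finitely generated over $A_0$. By symmetry,
$A_{\ge0}$ and $A_{\le0}$ are noetherian. Now put
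\[
\widetilde A=\bigoplus_{n\ge0}\Big(\bigoplus_{|i|\le n}A_i\Big)z^n\subseteq A[z].
\]
The ring $\widetilde A/(z)$ is the fibre product of $A_{\geq 0}$ and $A_{\leq 0}$ over
$A_0$, so it is noetherian. Hence $\widetilde A$ is noetherian [ATV; Lemma 8.2]. It is of type
$\FP$ by (ii), and then so is $A=\widetilde A/(z-1)$ by (i).
\end{proof}

\section{Regularity of graded algebras and of their twists.}

In this section $A$ is a noetherian $G$-graded algebra, $B={}^\tau\!A$ is a twist, and $C$
is their common covering algebra. The first subsection deals with conditions on one-sided
modules. The second compares the Hochschild theories of $A$ and $B$, and the third contains
the main theorem.

\subsection{Forgetting the grading.}

The graded versions of injective dimension and of the Auslander condition are obtained by
testing only on graded modules and graded submodules.

\begin{proposition} -- \label{forget}
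Let $R$ be a bounded complex of graded bimodules whose cohomology is finitely generated on
both sides.
\begin{enumerate}
\item On each side, the injective dimension of $R$ is at least its graded injective
dimension and exceeds it by at most $h$.
\item If $R$ satisfies the graded Auslander condition, it satisfies the Auslander condition.
\end{enumerate}
\end{proposition}

\begin{proof}
For a subgroup $H$, let $\M_H$ be the category of left $A$-modules graded by the $G$-set
$G/H$, and $\NN_H$ that of right modules graded by $H\backslash G$. The case $H=\{e\}$ gives
graded modules and $H=G$ gives all modules. If $M\in\M_H$ is finitely generated, then
$\Ext^q_A(M,R)$ is a finitely generated object of $\NN_H$. Here a map has degree $Hg$ if it
sends each $M_{xH}$ into $\bigoplus_{y\in xHg}R_y$.

Let $\SSS^q_H$ be the class of finitely generated objects of $\NN_H$ all of whose graded
submodules $N$ satisfy $j(N)\ge q$. It is closed under subobjects, quotients and extensions.
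Let $n_H$ be the supremum of those $q$ for which $\Ext^q_A(M,R)\ne0$ for some finitely
generated $M\in\M_H$. Let $({\rm A}_H)$ be the assertion that $\Ext^q_A(M,R)\in\SSS^q_H$ for all
such $M$ and all $q$.

Fix consecutive terms $K\lhd H$ of the chain $(G_i)$ and put $\Gamma=H/K$. By symmetry it
is enough to prove that $({\rm A}_K)$ implies $({\rm A}_H)$, that $n_H\le n_K$ if $\Gamma$
is finite, and that $n_H\le n_K+1$ if $\Gamma$ is infinite cyclic.

We view objects of $\M_K$ in $\M_H$ by coarsening the grading. In the other direction, as in
[RZ; \S1.3], there is an exact functor
\[
\phi^*M=\bigoplus_{xK\in G/K}M_{xH}\,u_{xK},\qquad a(mu_{xK})=(am)u_{gxK}\quad(a\in A_g),
\]
where the $u_{xK}$ are formal symbols. The group $\Gamma$ acts $A$-linearly on $\phi^*M$ by
translating these symbols. This makes $\phi^*M$ a free $\k\Gamma$-module with coinvariants
$M$. The same applies to right modules.

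\emph{Step 1.} Let $\T^q$ be the class of countably generated objects of $\NN_K$ whose
finitely generated subobjects lie in $\SSS^q_K$. It is closed under subobjects, quotients,
extensions, countable sums, and translation of the grading by $\Gamma$. Milnor's exact
sequence gives $j(X)\ge q$ for $X\in\T^q$.

We claim that a finitely generated $N\in\NN_H$ with $\phi^*N\in\T^q$ lies in $\SSS^q_H$. The
hypothesis passes to subobjects, so we need only see that $j(N)\ge q$. Tensoring $\phi^*N$
over $\k\Gamma$ with a free resolution of $\k$ resolves $N$ by sums of copies of $\phi^*N$,
and the claim follows. In particular $\SSS^q_K\subseteq\SSS^q_H$, since for $N\in\NN_K$ the
module $\phi^*N$ is a sum of translates of $N$.

\emph{Step 2: $\Gamma$ is finite.} For $f\in\Hom_A(M,R)$ of degree $Hg$, send $fu_{Kg}$ to
the map which takes $mu_{xK}$ to the component of $f(m)$ in $\bigoplus_{y\in xKg}R_y$. This
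defines a natural map $\phi^*\Hom_A(M,R)\to\Hom_A(\phi^*M,R)$. If $M$ is free on finitely many
homogeneous elements, then so is $\phi^*M$, and the map is bijective. Thus
$\phi^*\Ext^q_A(M,R)\cong\Ext^q_A(\phi^*M,R)$ for every finitely generated $M\in\M_H$.
Together with Step 1 this proves both assertions.

\emph{Step 3: $\Gamma=\langle t\rangle$ is infinite.} Let $M\in\M_H$ be finitely generated.
For a finitely generated subobject $M_0$ of $\phi^*M$, put $M_1=M_0\cap t^{-1}M_0$. Let
$a,b:M_1\to M_0$ be the inclusion and the map induced by $t$. Then $a-b$ is injective, and
$M$ is the filtered colimit of its cokernels as $M_0$ varies. Being finitely presented, $M$
is a direct summand of one of these cokernels. So we may assume that there is an exact
sequence
\[
0\to M_1\xrightarrow{a-b}M_0\to M\to0,
\]
a presentation of the kind used by Waldhausen [W]. This gives $n_H\le n_K+1$.

Assume $({\rm A}_K)$. Put $Y_i=\Ext^{q-1}_A(M_i,R)\in\SSS^{q-1}_K$, and let $W$ be the cokernel
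of $a^*-b^*:Y_0\to Y_1$. Since $\Ext^q_A(M,R)/W$ embeds in $\Ext^q_A(M_0,R)$, it suffices to
prove that $W\in\SSS^q_H$.

The cokernels of $a^*$ and $b^*$ embed, up to translation, in $\Ext^q_A(M_0/M_1,R)$ and
$\Ext^q_A(M_0/tM_1,R)$. So they lie in $\SSS^q_K$. Define $v:Y_1\to\phi^*W$ by
$v(y)=\bar yu_{Kg}$ for $y$ of degree $Kg$, and put $Y=v(Y_1)$. Then $vb^*=tva^*$. It follows
that $Y/(Y\cap tY)$ and $Y/(Y\cap t^{-1}Y)$ are quotients of these two cokernels. As
$\phi^*W=\sum_nt^nY$, we obtain
\[
\phi^*W\in\T^{q-1},\qquad \phi^*W/Y\in\T^q .
\]

Let $N$ be a subobject of $W$. By Step 1, $j(N)\ge q-1$. It remains to show that $E(N)=0$, where
$E=\Ext^{q-1}_{A^\opp}(-,R)$. Put $X=\phi^*N$, $X_0=X\cap Y$ and $X_1=X_0\cap t^{-1}X_0$.
Both $X/X_0$ and $X_0/X_1$ lie in $\T^q$, so the restriction maps $E(X)\to E(X_0)\to E(X_1)$
are injective. Since $j(X)\ge q-1$, the exact sequence
$0\to X\xrightarrow{1-t}X\to N\to0$ identifies $E(N)$ with the $t$-invariants of $E(X)$.
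The restriction $\xi\in E(X_0)$ of an invariant satisfies $i^*\xi=t^*\xi$ in $E(X_1)$, where
$i:X_1\to X_0$ is the inclusion.

Now $E(X_0)$ and $E(X_1)$ are graded by $G/K$, because $X_0$ and $X_1$ are finitely
generated. The map $i^*$ is injective and preserves degrees, whereas $t^*$ moves degrees
along the infinite orbits of $\Gamma$. Looking at an extreme nonzero component of $\xi$ in one
orbit shows that $\xi=0$.
\end{proof}

\begin{lemma} -- \label{corr}
Suppose $X\sim X'$. Then $H^i(X)=0$ if and only if $H^i(X')=0$. Moreover $X$ is dualizing,
resp. Auslander dualizing, resp. quasi-isomorphic to an invertible bimodule, if and only if
$X'$ is.
\end{lemma}
\begin{proof}
We express each condition in terms of $\widehat X$. The complexes $\widehat X1_l$ and
$1_g\widehat X$ are the shifts of $X$ as a complex of graded left, resp. right, modules. They
detect vanishing and finite generation of cohomology, projectivity, and graded injective
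dimension. For a finitely generated graded module $M$, the right $C$-module $\Ext^q_A(M,X)$ is
$\bigoplus_l\Ext^q_C(M,\widehat X1_l)$. The homogeneous components of the first homothety map
are the maps $C_{g,l}\to\RHom_C(\widehat X1_g,\widehat X1_l)$. Similar statements hold on the
other side. Proposition \ref{forget} now settles the assertions on dualizing complexes.
Finally, by Morita theory, a bimodule is invertible if and only if it is finitely generated
projective on both sides and both homothety maps are bijective.
\end{proof}

\begin{theorem} -- \label{onesided}
The left injective dimensions of $A$ and $B$ are both infinite or differ by at most $h$, and
likewise on the right. The algebra $A$ is Auslander-Gorenstein if and only if $B$ is. If $G$ is
$\k$-torsion-free, the global dimensions of $A$ and $B$ are both infinite or differ by at
most $h$.
\end{theorem}
\begin{proof}
Since $A\sim B$, the first two assertions follow from Proposition \ref{forget} and Lemma
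\ref{corr}. For the last one we argue as in [SZ]. Given an $A$-module $M$, form $\phi^*M$ for
the pair $\{e\}\lhd G$. Tensoring with a projective resolution of the trivial $\k G$-module
gives a resolution of $M$, of length at most $h$, by direct summands of graded modules. So
the global dimension of $A$ lies between $\gamma$ and $\gamma+h$, where $\gamma$ is the
global dimension of the category of $C$-modules. The same holds for $B$.
\end{proof}

\subsection{The dual of a bimodule resolution.}
Suppose $A$ is of type $\FP$. It then has a graded resolution $P$ with
$P_n=A\otimes V_n\otimes A$, where $V_n$ is a finite dimensional graded space. Put
\[
Q_A=\Hom_{A^\en}(P,A\otimes A),\qquad Q_A^n=A\otimes V_n^*\otimes A .
\]
The dual of a basis vector of degree $g$ is given degree $g^{-1}$. This makes $Q_A$ a complex
of graded bimodules, whether or not $G$ is abelian. For bounded below $X$ and $Y$ we have
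\[
X\star Y=X\otimes_AQ_A\otimes_AY,
\]
which is a graded complex if $X$ and $Y$ are. We also put
\[
\Omega_A=\HOM_{A^\opp}(Q_A,A),
\]
where $\HOM$ denotes finite sums of homogeneous maps.

For the rest of this section we assume that one of the following conditions holds.
\begin{enumerate}
\item[(a)] The algebra $A_e$ is of type $\FP$.
\item[(b)] The algebra $A$ is of type $\FP$, and $\tau$ comes from a $2$-cocycle $\alpha$.
\end{enumerate}
In both cases $A$ and $B$ are of type $\FP$. In case (a) this is Proposition \ref{fp}. In case
(b), rescaling both actions on $P$ by $\alpha$ gives a resolution of $B$ by finitely generated
free bimodules. So our assumption is symmetric in $A$ and $B$.

\begin{theorem} -- \label{key}
The complexes of $C$-bimodules $\widehat{Q_A}$ and $\widehat{Q_B}$ are homotopy equivalent.
\end{theorem}

\begin{proof}
Let $Y$ be a $C$-bimodule. We compute $\Hom_{C^\en}(\widehat{Q_A},Y)$ in a way that does not
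refer to $A$.

\emph{Step 1.} The functor $X\mapsto\widehat X$ on graded bimodules has a right adjoint
$Y\mapsto Y^\Pi$, where $Y^\Pi_d=\prod_lY_{dl,l}$. Since each $V_n$ is finite dimensional,
\[
\Hom_{C^\en}(\widehat{Q_A},Y)=(Y^\Pi\otimes_{A^\en}P)_e .
\]
The subscript denotes the span of the tensors $y\otimes p$ with $\deg y\cdot\deg p=e$. A graded
homotopy equivalence between $P$ and the bar resolution gives a natural quasi-isomorphism
from this complex to the Hochschild complex $\HH^A(Y)$, where
\[
\HH^A_n(Y)=\bigoplus_{d_1,\dots,d_n}\Big(\prod_lY_{l,dl}\Big)\otimes A_{d_1}\otimes\dots
\otimes A_{d_n},\qquad d=d_1\cdots d_n .
\]

The group $G$ acts on $G^{n+1}$ by right multiplication. Let $\HH_n(Y)$ be the subspace of
\[
\prod_{(g_0,\dots,g_n)\in G^{n+1}}Y_{g_n,g_0}\otimes C_{g_0,g_1}\otimes\dots\otimes
C_{g_{n-1},g_n}
\]
formed by the families supported on finitely many orbits. The Hochschild differential of $C$
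is defined on such families. Indeed, for $n\ge1$, a tuple in an orbit is determined by any one
of its entries, so only finite sums occur. The complex $\HH(Y)$ depends only on $C$, its
idempotents and $Y$. Setting $l=g_n$ and $d_i=g_{i-1}g_i^{-1}$, we get
\[
\HH_n(Y)=\bigoplus_{d_1,\dots,d_n}\prod_l\big(Y_{l,dl}\otimes A_{d_1}\otimes\dots\otimes
A_{d_n}\big).
\]
So there is a natural injective chain map $\iota_A:\HH^A(Y)\to\HH(Y)$. Likewise there is
$\iota_B:\HH^B(Y)\to\HH(Y)$.

\emph{Step 2.} In case (b), the identifications of $C_{g,l}$ with $A_{gl^{-1}}$ and with
$B_{gl^{-1}}$ differ by a scalar. So $\iota_A$ and $\iota_B$ have the same image.

In case (a) we prove that $\iota_A$, and by symmetry $\iota_B$, is a quasi-isomorphism. Filter
both complexes by the number $p$ of indices $i$ with $d_i\ne e$. The differentials do not
increase $p$, and the filtration is finite in each degree. The faces which preserve $p$ are
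those that multiply an entry from $\Lambda=A_e$ into a neighbour. Hence the $p$-th graded
piece is a direct sum over sequences $c_1,\dots,c_p$ in $G\setminus\{e\}$. Up to a shift, the
map induced by $\iota_A$ on the summand of such a sequence is
\begin{equation}\label{prod}
\Big(\prod_lY_{l,cl}\Big)\otimes_{\Lambda^\en}K\longrightarrow
\prod_l\big(Y_{l,cl}\otimes_{\Lambda^\en}K\big).
\end{equation}
Here $c=c_1\cdots c_p$ and
\[
K=\mathbb B\otimes_\Lambda A_{c_1}\otimes_\Lambda\mathbb B\otimes_\Lambda\dots\otimes_\Lambda
A_{c_p}\otimes_\Lambda\mathbb B,
\]
with $\mathbb B$ the bar resolution of $\Lambda$.

The complex $K$ is a bounded above complex of free $\Lambda$-bimodules, and it represents
$A_{c_1}\ol_\Lambda\dots\ol_\Lambda A_{c_p}$. Its cohomology is finitely generated on the
left, because $\Lambda$ is noetherian and each $A_{c_i}$ is finitely generated. By Lemma
\ref{pc}, $K$ is homotopy equivalent to a complex of finitely generated free bimodules. For
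such a complex (\ref{prod}) is an isomorphism. Thus $\iota_A$ is a quasi-isomorphism.

\emph{Step 3.} In both cases, $\Hom_{C^\en}(\widehat{Q_A},Y)$ and
$\Hom_{C^\en}(\widehat{Q_B},Y)$ are joined by a chain of quasi-isomorphisms which are natural in
the bimodule $Y$. Now let $Y$ be a bounded below complex. Apply this chain termwise and form
total complexes by taking products. Each total complex is the inverse limit of the surjective
tower obtained from the bounded complexes $Y/Y^{>m}$. So the maps remain quasi-isomorphisms.
Taking $H^0$, we find that $\widehat{Q_A}$ and $\widehat{Q_B}$ corepresent the same functor on
the homotopy category of bounded below complexes. Yoneda's lemma concludes the proof.
\end{proof}

\begin{corollary} -- \label{starcorr}
We have $\Omega_A\sim\Omega_B$. If $X\sim X'$ and $Y\sim Y'$ are bounded below, then
$X\star Y\sim X'\star Y'$.
\end{corollary}
\begin{proof}
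We have $(\widehat{\Omega_A})_{g,l}=\Hom_{C^\opp}(1_l\widehat{Q_A},1_gC)$ and
$\widehat{X\star Y}=\widehat X\otimes_C\widehat{Q_A}\otimes_C\widehat Y$. The terms of
$\widehat{Q_A}$ are sums of bimodules $C1_g\otimes1_lC$. So the last expression preserves
quasi-isomorphisms of bounded below complexes in both variables. Now apply Theorem \ref{key}.
\end{proof}

\subsection{Rigid dualizing complexes.}
By (\ref{rigidconseq}), the next result applies to a rigid dualizing complex. In particular,
such a complex can be graded.

\begin{proposition} -- \label{formula}
Let $R$ be a dualizing complex over $A$, not assumed graded, such that $A\star R\cong A$ in
$D(A^\en)$. Then $R\cong\Omega_A$ in $D(A^\en)$.
\end{proposition}

\begin{proof}
Write $Q=Q_A$. Choose a quasi-isomorphism of bimodule complexes $\eta:P\to Q\otimes_AR$. Choose
$p\in P_0$ lying over $1\in A$, and put $c=\eta(p)$.

\emph{Step 1.} For a complex $N$ of left modules, let $T(N)$ be the product total complex of
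$Q\otimes_AN$. It is the inverse limit of the complexes $(Q/Q^{>m})\otimes_AN$, so $T$ preserves
quasi-isomorphisms. Let $\epsilon:L\to R$ be a bounded above resolution by finitely generated
free left modules, and put $L^*=\Hom_A(L,A)$. Then $T(L)=\Hom_{A^\opp}(L^*,Q)$. Hence there is
a chain map of right modules $u:L^*\to Q$ such that $T(\epsilon)(u)$ is cohomologous to $c$.
We claim that $u$ is a homotopy equivalence.

For $N$ bounded below, consider
\[
\theta_N=u\otimes N:\ \Hom_A(L,N)=L^*\otimes_AN\longrightarrow Q\otimes_AN,\qquad
f\mapsto T(f)(u).
\]
For $N=R$ both sides have cohomology $A$, in degree $0$, and $\theta_R$ sends $a$ to the class
of $ca$. So $\theta_R$ is a quasi-isomorphism.

By duality, a finitely generated module $N$ is quasi-isomorphic to $\Hom_{A^\opp}(F,R)$, where
$F$ is a bounded above complex of finitely generated free right modules. The quotient
$\Hom_{A^\opp}(F^{\ge-m},R)$ is built from finitely many shifts of $R$, so $\theta$ is a
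quasi-isomorphism on it. The kernel of the projection onto this quotient begins in a degree
which tends to infinity with $m$. Since $L^*$ and $Q$ are bounded below, this kernel does not
affect a given cohomology group when $m$ is large. Therefore $\theta_N$ is a quasi-isomorphism.

The cone of $u$ is thus a complex of projective modules which becomes acyclic after tensoring
with any finitely generated module. So it is acyclic and has flat cycle modules. Over any ring,
an acyclic complex of projective modules with flat cycles is contractible
([N; Remark 2.15, Theorem 8.6], see also [BG]). This proves the claim.

\emph{Step 2.} Put $\Omega'=\Hom_{A^\opp}(Q,A)$. By Step 1 the composite
$\Omega'\xrightarrow{u^*}L\xrightarrow{\epsilon}R$ is a quasi-isomorphism. On cohomology it
agrees with $\varphi\mapsto(\varphi\otimes R)(c)$. The latter map is the composite of the
quasi-isomorphism $\Omega'\to\Omega'\otimes_AP$, $\varphi\mapsto\varphi\otimes p$, with the
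bimodule map
\[
\Omega'\otimes_AP\xrightarrow{1\otimes\eta}\Omega'\otimes_AQ\otimes_AR
\xrightarrow{{\rm ev}\otimes1}R .
\]
So this bimodule map is a quasi-isomorphism, and $R\cong\Omega'\otimes_AP\cong\Omega'$ in
$D(A^\en)$.

\emph{Step 3.} By Step 1, ${\rm id}_Q$ is homotopic, through right linear maps, to a chain
map $w$ which factors through $L^*$. Each $w(Q^n)$ is therefore contained in a finitely
generated graded submodule. These properties persist when $w$ and the homotopy are replaced by
their degree preserving components. A map defined on a finitely generated graded module is a
finite sum of homogeneous maps. So $\varphi\mapsto\varphi w$ now sends $\Omega'$ into
$\Omega_A$, and it is a homotopy inverse to the inclusion $\Omega_A\subseteq\Omega'$.
\end{proof}

\begin{theorem} -- \label{main}
Let $G$ be polycyclic-by-finite, let $A$ be a noetherian $G$-graded algebra, and let $B$ be a
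Zhang twist of $A$. Assume that $A_e$ is of type $\FP$, or else that $A$ is of type $\FP$ and
$B$ is a $2$-cocycle twist.
\begin{enumerate}
\item $A$ has a rigid dualizing complex if and only if $B$ has one. These complexes are then
$\Omega_A$ and $\Omega_B$, and one is Auslander if and only if the other is.
\item $A$ is rigid Cohen-Macaulay, resp. rigid Gorenstein, of dimension $d$ if and only if $B$
is.
\item Suppose $G$ is $\k$-torsion-free. Then $A$ is homologically smooth, resp. twisted
Calabi-Yau of dimension $d$, if and only if $B$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
By symmetry we need only pass from $A$ to $B$. Suppose $A$ has a rigid dualizing complex.
By Proposition \ref{formula} it is a bounded truncation $R$ of $\Omega_A$. By Corollary
\ref{starcorr} and Lemma \ref{corr}, $\Omega_B$ has a bounded truncation $R'\cong\Omega_B$
which is dualizing and satisfies $R\sim R'$. We must show that $R'$ is rigid.

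Put $S=R'\star R'$ and $U=B\star R'$. We have $R\star R\sim S$ and $A\star R\sim U$. As
ungraded complexes, $R\star R\cong R$ and $A\star R\cong A$. Lemma \ref{corr} therefore shows
that $S$ is dualizing, and that $U$ may be taken to be an invertible bimodule.

Since $S$ has finite injective dimension, its dual $\RHom_B(S,R')$ is perfect. So $S$ lies in
the thick subcategory of $D(B)$ generated by $R'$. It follows that the evaluation map
$R'\ol_B\RHom_B(R',S)\to S$ is an isomorphism. By (\ref{swap}), this reads
$S\cong R'\otimes_BU$ in $D(B^\en)$.

On the other hand, $R'\otimes_BU^{-1}$ is dualizing and $B\star(R'\otimes_BU^{-1})\cong B$.
Proposition \ref{formula}, applied to $B$, gives $R'\otimes_BU^{-1}\cong\Omega_B\cong R'$.
Hence $S\cong R'\otimes_BU\cong R'$, and $R'$ is rigid. The remaining assertions of items 1 and 2
follow from Lemma \ref{corr}.

For item 3, suppose $A$ has projective dimension $n$ over $A^\en$. Then $C$ has projective
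dimension at most $n$ as a $C$-bimodule. Let $P'$ be a graded free bimodule resolution of $B$,
and $Z$ a graded $B$-bimodule. The group $G$ acts on $\widehat B$, $\widehat{P'}$ and
$\widehat Z$ by right translation of the indices. The terms of
$\Hom_{C^\en}(\widehat{P'},\widehat Z)$ are coinduced $G$-modules, and their invariants are the
degree preserving maps $P'\to Z$. So there is a spectral sequence with terms
$H^i(G,\Ext^j_{C^\en}(C,\widehat Z))$ converging to the extension groups of $B$ by $Z$ in the
category of graded bimodules. These groups therefore vanish in degrees above $n+h$. Since $B$ is
of type $\FP$, it is homologically smooth. Finally $A\star A\sim B\star B$, and Lemma \ref{corr}
applies once more.
\end{proof}

\begin{remark} --
Let $A$ be connected $\N^{r+1}$-graded, with augmentation ideal $\mathfrak m$ and Matlis dual
$A'$. Then $\k\star Y=\RHom_A(\k,Y)$ and $A'\star Y={\sf R}\Gamma_{\mathfrak m}(Y)$, and
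symmetrically on the right. Since $\k\sim\k$ and $A'\sim B'$, Corollary \ref{starcorr} compares
the extension groups and the local cohomology that enter the AS-conditions. Together with
Theorem \ref{onesided}, it gives back [RZ; Theorem 2.1.9]. Moreover $\Omega_A$ is the Matlis
dual of $A\star A'={\sf R}\Gamma_{\mathfrak m^\opp}(A)$, so Proposition \ref{formula} becomes
Van den Bergh's formula for the balanced complex.
\end{remark}

\section{On the hypotheses of the invariance theorems.}

All the examples in this section but the last are skew group algebras. Let $G$ act on an algebra
$\Lambda$ on the right, by $a\mapsto a^g$. The maps $\tau_l(ga)=ga^l$ form a twisting system on
the group algebra $\Lambda[G]$, and the twist is $\Lambda\rtimes G$. So any two skew group
algebras of $G$ over $\Lambda$ are twists of each other.

\subsection{A Calabi-Yau algebra with twists that have no rigid complex.}

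\begin{theorem} -- \label{counter}
Over any field there is a $\Z$-graded principal ideal domain $A$ which is Calabi-Yau of
dimension $2$, has rigid dualizing complex $A[2]$, and has twists $B_1$ and $B_2$ with the
following properties.
\begin{enumerate}
\item Neither $B_1$ nor $B_2$ has a rigid dualizing complex, and neither is twisted Calabi-Yau.
\item $B_1$ is the twist of $A$ by the powers of a graded automorphism.
\item $B_2$ is homologically smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the free group on $x_1,x_2,\dots$. The algebra $\k F$ is a free ideal ring, and in
particular it is hereditary. Its universal localization at the set of full matrices is a
division ring $D$ containing $\k F$ [Co; Chapter 7]. Every automorphism of $F$ extends to $D$.
As for any universal localization, $D\otimes_{\k F}D=D$ and ${\sf Tor}_1^{\k F}(D,D)=0$
[Sch; Chapter 4]. Thus $D\ol_{\k F}D=D$.

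To a group $\pi=F\rtimes\langle t\rangle$ with $t$ of infinite order we associate
$A_\pi=D\rtimes\langle t\rangle$. This is a $\Z$-graded principal ideal domain, and all these
algebras are twists of each other. Since $A_\pi=D\otimes_{\k F}\k\pi$ and $\k\pi$ is free over
$\k F$, we have
\[
A_\pi\ol_{\k\pi}A_\pi=D\ol_{\k F}A_\pi=A_\pi .
\]
In other words $A_\pi^\en\ol_{(\k\pi)^\en}\k\pi=A_\pi$. This has two consequences. First, $A_\pi$
is homologically smooth if $\pi$ has a finite classifying space. Second, for every
$A_\pi$-bimodule $X$, on which $\pi$ acts by conjugation,
\[
\Ext^i_{A_\pi^\en}(A_\pi,X)\cong H^i(\pi,X),\qquad
{\sf Tor}_i^{A_\pi^\en}(A_\pi,X)\cong H_i(\pi,X),
\]
naturally in $X$.

Let $\pi$ be the fundamental group of a closed orientable surface of genus $2$. The kernel of a
surjection $\pi\to\Z$ is free of countably infinite rank, so $\pi$ has the required form. Put
$A=A_\pi$. This algebra is homologically smooth, and Poincar\'e duality with $X=A\otimes A$
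gives $A\star A\cong A[-2]$. Since $A$ is hereditary, $A[2]$ is dualizing. It is rigid, because
$A[2]\star A[2]\cong A[2]$.

Let $B_1=D[t^{\pm1}]$ be the algebra of $F\times\Z$. It is the twist of $A$ by the automorphisms
$a\mapsto t^nat^{-n}$. Let $B_2$ be the algebra of the free group on $t$ and $x$, in which $F$ is
freely generated by the elements $t^nxt^{-n}$. It is homologically smooth.

Let $B$ be either of these algebras. If $B$ were twisted Calabi-Yau, or had a rigid dualizing
complex, then the cohomology of $B\star B$ would be finitely generated on the left; in the
second case this follows from (\ref{rigidconseq}). This cohomology is $H^*(\pi,X)$, where $\pi$
is now the group defining $B$ and $X=B\otimes B$. We show that it contains a free left
$B$-module of infinite rank.

For $B_2$, the module $H^1(\pi,X)$ is the cokernel of
\[
X\to X\oplus X,\qquad y\mapsto((t-1)y,(x-1)y).
\]
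The operator $t-1$ is injective on $X$, as one sees from the grading of the first tensor
factor. Hence the second summand $X$ embeds in the cokernel, and it is free of infinite rank.

For $B_1$, we have $H^2(\pi,X)=H^1(F,\overline X)$, where
$\overline X=X/(t-1)X=(D\otimes D)[t^{\pm1}]$. This is the cokernel of
\[
\overline X\to\prod_i\overline X,\qquad y\mapsto((x_i-1)y)_i .
\]
The operator $x_1-1$ is injective on $\overline X$, because $D\otimes D$ is free over the domain
$\k(x_1)\otimes\k(x_1)$. Hence the second factor $\overline X$ embeds in the cokernel, and it is
free of infinite rank.
\end{proof}

So Theorem \ref{main} fails without the hypothesis on $A_e$, even if $A$ and $B$ are both
assumed to be homologically smooth.

\subsection{The role of the grading group.}

\begin{example} --
The bound $h$ in Theorem \ref{onesided} is attained. Let ${\rm char}\,\k=0$, and let $G=\Z^h$
act on $\Lambda=\k[x_1,\dots,x_h]$ by translations. Then $\Lambda[G]$ has global and injective
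dimension $2h$. Its twist $\Lambda\rtimes G$ is the ring of differential operators on a torus
of dimension $h$, for which both dimensions equal $h$ [McCR; Chapter 15]. By Theorem
\ref{main}, both algebras are twisted Calabi-Yau of dimension $2h$.
\end{example}

\begin{example} --
Suppose $G$ has a subgroup $H$ of order $p={\rm char}\,\k$, and let $\Lambda$ be the algebra of
functions on $H$. Then $\Lambda\rtimes H\cong M_p(\k)$ is Calabi-Yau, while $\Lambda[H]$ has
infinite global dimension. These algebras are also twists of each other over $G$: extend the
twisting system by $\tau_{lx}=\tau_l$, for $l\in H$ and $x$ in a transversal containing $e$. So
the statements on global dimension and on the Calabi-Yau property hold for a given
polycyclic-by-finite group if and only if it is $\k$-torsion-free.
\end{example}

\begin{example} --
Some finiteness condition on $G$ is needed, even for $2$-cocycles and abelian groups. The field
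$\mathbb Q(\sqrt2,\sqrt3,\sqrt5,\dots)$ is a $2$-cocycle twist of the rational group algebra of
$\bigoplus_\N\Z/2$, which is not noetherian.
\end{example}

\section{Quantum affine toric varieties.}

We first treat twists of commutative algebras in general, and then specialize to semigroup
algebras.

\subsection{Twists of commutative algebras.}

\begin{corollary} -- \label{comm}
Let $A$ be a finitely generated commutative algebra graded by a finitely generated abelian
group. Every Zhang twist $B$ of $A$ is noetherian and has an Auslander rigid dualizing complex.
If $A$ is a domain of dimension $n$, then $B$ is rigid Cohen-Macaulay, resp. rigid Gorenstein,
if and only if $A$ is Cohen-Macaulay, resp. Gorenstein. Its dimension is then $n$.
\end{corollary}
\begin{proof}
The algebra $A_e$ is finitely generated, so $A_e^\en$ is noetherian. The rigid dualizing complex
of $A$ is Grothendieck's dualizing complex, and it is Auslander; see [VdB] and [YZ]. Apply Theorem
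\ref{main}.
\end{proof}

\subsection{Arbitrary affine semigroups.}
Let $S$ be an affine semigroup of rank $n$, and $\alpha$ a normalized $2$-cocycle on $S$. Let
$U$ be the group of invertible elements of $S$, and $u$ its rank. Let $b$ be the largest rank of
a subgroup of $U$ on which $\alpha$ is symmetric. The case $U=0$ is the one considered in
[RZ; Theorems 3.2.7 and 3.2.9]. The existence statement in item 1 below also follows from [YZ],
since $\k^\alpha[S]$ is a quotient of a quantum affine space.

\begin{theorem} -- \label{toric}
Put $B=\k^\alpha[S]$.
\begin{enumerate}
\item $B$ has an Auslander rigid dualizing complex. It is rigid Cohen-Macaulay if and only if
$\k[S]$ is Cohen-Macaulay.
\item The following are equivalent: $\k[S]$ is Gorenstein; $B$ has finite injective dimension;
$B$ is Auslander-Gorenstein; $B$ is rigid Gorenstein of dimension $n$.
\item The following are equivalent: $\k[S]$ is regular; $B$ has finite global dimension; $B$ is
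twisted Calabi-Yau of dimension $n$.
\item When it is finite, the injective or global dimension of $B$ equals $n-u+b$.
\end{enumerate}
\end{theorem}

\begin{proof}
By [RZ; Propositions 3.2.5 and 3.2.6], $B$ is a twist of $\k[S]$ over the group of fractions
$G\cong\Z^n$ of $S$. If $\k[S]$ is regular then it is smooth, because it is defined over the
prime field. So items 1 to 3 follow from Corollary \ref{comm} and Theorems \ref{onesided} and
\ref{main}.

A finite global dimension equals the injective dimension. It remains to compute the injective
dimension $m$ of $B$ when $\k[S]$ is Gorenstein. Choose a morphism $\ell:S\to\N$ with
$\ell^{-1}(0)=U$. It gives an $\N$-grading of $B$, with $B/B_{>0}=T$, where $T=\k^\alpha[U]$.

There is a finitely generated module $M$ with $\Ext^m_B(M,B)\ne0$. Passing to the graded module
of a good filtration, we may assume that $M$ is graded [Lev; \S3]. By noetherian induction we
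may also assume that $\Ext^m_B(M',B)=0$ for every proper graded quotient $M'$ of $M$.

We claim that $B_{>0}M=0$. Otherwise $xM\ne0$ for some monomial $x=X^s$ with $s\notin U$. The
element $x$ is normal, so $xM$ is a submodule. The long exact sequence gives
$\Ext^m_B(M,B)\cong\Ext^m_B(xM,B)$. Now $xM$ is the module $M/{\rm ann}_M(x)$, shifted by
$\ell(s)$ and twisted by a graded automorphism of $B$. The choice of $M$ forces
${\rm ann}_M(x)=0$. So the graded space $\Ext^m_B(M,B)$ is isomorphic to its shift by
$\ell(s)>0$. This is absurd, since it is nonzero and bounded below.

Hence $m$ can be computed on $T$-modules. For these,
\[
\RHom_B(M,B)=\RHom_T(M,\RHom_B(T,B)).
\]
Since $\k[S]$ is a Gorenstein domain and $\k[U]$ is regular, $\Ext^i_{\k[S]}(\k[U],\k[S])$ is
nonzero exactly for $i=n-u$. By \S\ref{cover} the same holds for $\Ext^i_B(T,B)$. The nonzero
group is a $G$-graded left $T$-module. It is free, because the nonzero homogeneous elements of $T$
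are invertible. Thus $m$ is the sum of $n-u$ and the injective dimension of $T$. The quantum torus
$T$ has finite global dimension, and by Brookes' theorem [Bro; Theorem A] this dimension is the
largest rank of a subgroup of $U$ spanning a commutative subalgebra. That rank is $b$.
\end{proof}

\section*{References.}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

[ATV] M. Artin, J. Tate, M. Van den Bergh. Some algebras associated to automorphisms of
elliptic curves. The Grothendieck Festschrift, Vol. I, 33--85, Birkh\"auser, 1990.

[AILN] L. Avramov, S. Iyengar, J. Lipman, S. Nayak. Reduction of derived Hochschild functors
over commutative algebras and schemes. Adv. Math. 223 (2010), 735--772.

[Bak] Y. S. Baki. Group-graded twisted Calabi-Yau algebras. arXiv:2405.09025.

[BG] D. Benson, K. Goodearl. Periodic flat modules, and flat modules for finite groups.
Pacific J. Math. 196 (2000), 45--67.

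[Bro] C. J. B. Brookes. Crossed products and finitely presented groups. J. Group Theory 3
(2000), 433--444.

[CQ] W. Chin, D. Quinn. Rings graded by polycyclic-by-finite groups. Proc. Amer. Math. Soc.
102 (1988), 235--241.

[Co] P. M. Cohn. Free ideal rings and localization in general rings. Cambridge University
Press, 2006.

[D] A. Davies. Cocycle twists of algebras. arXiv:1504.06299.

[E] E. K. Ekstr\"om. The Auslander condition on graded and filtered noetherian rings. Lecture
Notes in Mathematics 1404, 220--245, Springer, 1989.

[GLNW] J. Gaddis, T. Lamkin, T. Nguyen, C. Wright. Four-vertex quivers supporting twisted
graded Calabi-Yau algebras. arXiv:2305.06418.

[H+] H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen, X. Wang. Twisting Manin's
universal quantum groups and comodule algebras. arXiv:2209.11621.

[IK] S. Iyengar, H. Krause. Acyclicity versus total acyclicity for complexes over noetherian
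rings. Doc. Math. 11 (2006), 207--240.

[Jor] P. J\o rgensen. The homotopy category of complexes of projective modules. Adv. Math. 193
(2005), 223--232.

[Lev] T. Levasseur. Some properties of noncommutative regular graded rings. Glasgow Math. J.
34 (1992), 277--300.

[McCR] J. C. McConnell, J. C. Robson. Noncommutative Noetherian rings. Graduate Studies in
Mathematics 30, American Mathematical Society, 2001.

[N] A. Neeman. The homotopy category of flat modules, and Grothendieck duality. Invent. Math.
174 (2008), 255--308.

[P] D. S. Passman. The algebraic structure of group rings. Wiley, 1977.

[RRZ] M. Reyes, D. Rogalski, J. J. Zhang. Skew Calabi-Yau algebras and homological identities.
Adv. Math. 264 (2014), 308--354.

[RZ] L. Rigal, P. Zadunaisky. Twisted semigroup algebras. arXiv:1406.2985. Statement numbers
refer to the version of June 2014.

[Roe] J. Roe. Coarse cohomology and index theory on complete Riemannian manifolds. Mem. Amer.
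Math. Soc. 104 (1993), no. 497.

[Sch] A. H. Schofield. Representations of rings over skew fields. London Math. Soc. Lecture
Note Series 92, Cambridge University Press, 1985.

[Si] S. J. Sierra. $G$-algebras, twistings, and equivalences of graded categories.
arXiv:math/0608791.

[SZ] A. Solotar, P. Zadunaisky. Change of grading, injective dimension and dualizing
complexes. arXiv:1703.08721.

[VdB] M. Van den Bergh. Existence theorems for dualizing complexes over non-commutative graded
and filtered rings. J. Algebra 195 (1997), 662--679.

[W] F. Waldhausen. Algebraic $K$-theory of generalized free products. Ann. of Math. 108
(1978), 135--256.

[Y] A. Yekutieli. Dualizing complexes over noncommutative graded algebras. J. Algebra 153
(1992), 41--84.

[YZ] A. Yekutieli, J. J. Zhang. Rings with Auslander dualizing complexes. J. Algebra 213
(1999), 1--51.

[Z] J. J. Zhang. Twisted graded algebras and equivalences of graded categories. Proc. London
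Math. Soc. (3) 72 (1996), 281--311.

[ZSL] G.-S. Zhou, Y. Shen, D.-M. Lu. Behavior of the Auslander condition with respect to
regradings. arXiv:1704.00987.
\par}
\end{document}
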